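\documentclass[english]{article}
\usepackage[bmargin=3.8cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\su}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpn}{\mathbb{F}_p^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}
\title{A short proof of Sauermann's bound for subsets of $\Fpn$\\ without $p$ distinct elements summing to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $p\geq 5$ be a prime, and suppose that no $p$ distinct elements of a set $A\su \Fpn$ have sum zero. Sauermann proved that $|A|\leq C_p\cdot(\sqrt{\gamma_p\cdot p})^n$, where $\gamma_p<4$ is a constant arising in the slice rank method. Recently, Han and Zhang obtained a stronger bound by a computation in the group ring of $\Fpn$.

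We give a self-contained proof, less than a page long, that $|A|\leq (2p-1)\cdot\gamma_p^n$. This contains Sauermann's theorem. Like Han and Zhang, we start from $2p-1$ linear dependencies with a common point. We then finish by expanding one explicit function, using only Fermat's little theorem and the pigeonhole principle.
\end{abstract}

\section{Introduction}

How many points of $\Z^n$ does one need in order to be sure that some $m$ of them have a centroid with integer coordinates? The answer to this question of Harborth \cite{harborth} is the Erd\H{o}s--Ginzburg--Ziv constant $\s(\Z_m^n)$. It equals $2m-1$ for $n=1$ \cite{egz} and $4m-3$ for $n=2$ \cite{reiher}, and Alon and Dubiner \cite{alondubiner} showed that it is $O(m)$ in every fixed dimension. Upper bounds for general $m$ follow from the case where $m=p$ is prime. In that case, up to a factor of $p$, one is asking how large a set $A\su\Fpn$ can be if no $p$ distinct elements of $A$ sum to zero.

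For $p=3$ this is the cap-set problem, for which Ellenberg and Gijswijt \cite{ellengijs} obtained an exponential saving using the method of Croot, Lev and Pach \cite{clp}. For general $p$, put
\[\gamma_p=\min_{0<t<1}\frac{1+t+\dots+t^{p-1}}{t^{(p-1)/p}}.\]
Tao's slice rank version \cite{tao} of the method finds a non-constant solution of $x_1+\dots+x_p=0$ in any set of more than $\gamma_p^n$ vectors, but this solution may have repeated entries. For the problem with distinct entries, the bounds of Naslund \cite{naslund} and of Fox and Sauermann \cite{foxsauermann} have an exponential base that is linear in $p$. In 2019, Sauermann \cite[Theorem 1.1]{sauermann} proved for all primes $p\geq 5$ that
\begin{equation}\label{eq-sauermann}
|A|\leq C_p\cdot\left(\sqrt{\gamma_p\cdot p}\right)^n<C_p\cdot\left(2\sqrt{p}\right)^n.
\end{equation}
Her constant $C_p$ is $2p^2$ times the number of partitions of $p$. Her proof combines the multi-colored sum-free theorem, a deletion process over all patterns of repetitions, and the Caro--Wei bound. Sauermann and Zakharov \cite{sz} later lowered the base to $p^{o(1)}$ by means of a higher-uniformity Balog--Szemer\'edi--Gowers theorem.

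The closest earlier work is a recent paper of Han and Zhang \cite{hanzhang}, who proved that $\s(\Z_m^n)\leq\binom{2n}{n}(m-1)+1$ for all $m$ and $n$. Since $\gamma_p\cdot p>16$ for $p\geq 5$, this implies (\ref{eq-sauermann}), and it is the simplest earlier proof of (\ref{eq-sauermann}) that we know. The purpose of this paper is to give a simpler one. We prove the bound in the following stronger form.

\begin{theorem}\label{thm-main}
Let $p\geq 5$ be a prime and let $n$ be a positive integer. If no $p$ distinct elements of $A\su\Fpn$ have sum zero, then
\[|A|\leq (2p-1)\cdot\gamma_p^n.\]
In particular, (\ref{eq-sauermann}) holds with $C_p=2p-1$.
\end{theorem}

If no $p$ terms of a sequence in $\Fpn$ sum to zero, then Theorem \ref{thm-main} applies to its set of values, and each value is taken fewer than $p$ times. This gives the following consequence.

\begin{corollary}\label{coro-egz}
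For all primes $p\geq 5$ and all $n\geq 1$, we have $\s(\Fpn)\leq (p-1)(2p-1)\cdot\gamma_p^n+1$.
\end{corollary}

\textit{Organization.} Section \ref{sect-overview} describes the argument, the origin of its ideas, and how it compares with \cite{hanzhang}. The complete proof, which relies on none of the results above, is in Sections \ref{sect-propo} and \ref{sect-thm}. We end with a few remarks in Section \ref{sect-remarks}.

\section{Proof Overview}\label{sect-overview}

Let $M$ be the set of monomials in $n$ variables that have degree at most $p-1$ in each variable and total degree at most $(p-1)n/p$. A standard estimate gives $|M|\leq\gamma_p^n$, so the content of Theorem \ref{thm-main} is the following statement.

\begin{proposition}\label{propo-main}
If no $p$ distinct elements of $A\su\Fpn$ have sum zero, then $|A|\leq(2p-1)\cdot|M|$.
\end{proposition}

The idea is to work with tuples of length $2p-1$ in which only one element $x$ can be repeated. For such tuples, distinctness becomes a matter of counting: we want exactly $p$ entries different from $x$. Apart from the constant tuple, this is a single congruence modulo $p$. When we expand the indicator function of this congruence and of the zero-sum condition, each term uses at most $p-1$ positions for the congruence and has high degree in at most $p-1$ positions. One position is always left over, and a linear dependence in that position annihilates the term.

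The choice of $2p-1$ linear dependencies with a common point $x$ is due to Han and Zhang \cite[Lemma 2.1 and Proposition 3.1]{hanzhang}. After making this choice, they pass to the group ring of $\Fpn$ and identify it with a truncated polynomial ring. By a change of basis, they show that the dependencies lie in a high power of the augmentation ideal \cite[Lemma 2.2]{hanzhang}. They then prove an identity for the $p$-th elementary symmetric polynomial in the presence of a nilpotent ideal, using congruences for binomial coefficients \cite[Lemma 2.3]{hanzhang}, and extract a coefficient from it. Our contribution is to replace this whole algebraic part by the count $(p-1)+(p-1)<2p-1$ just described.

The tools for doing so are classical. Detecting the length of a sum by an extra congruence comes from the Chevalley--Warning proof of the Erd\H{o}s--Ginzburg--Ziv theorem (see \cite{alondubiner2, baileyrichter}). Finding a position of low degree in every term is the basic step of \cite{clp, ellengijs, tao}, and testing against weights that annihilate the low-degree terms appears in \cite{tao} and, in group ring form, in \cite{petrov}.

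\section{Proof of Proposition \ref{propo-main}}\label{sect-propo}

Put $k=2p-1$, and suppose for contradiction that $|A|>k\cdot|M|$.

Call $B\su A$ \emph{independent} if the $|B|$ vectors $(m(y))_{m\in M}\in\F_p^{M}$, for $y\in B$, are linearly independent. Such a set has size at most $|M|$. Choose pairwise disjoint independent sets $B_1,\dots,B_k\su A$ whose union is as large as possible. Since $|A|>k\cdot|M|$, some $x\in A$ lies in none of them. By maximality, none of the sets $S_j=B_j\cup\{x\}$ is independent. So for $j=1,\dots,k$ there is a non-zero function $w_j\colon S_j\to\F_p$ with
\begin{equation}\label{eq-weights}
\sum_{y\in S_j}w_j(y)\,m(y)=0\qquad\text{for all }m\in M.
\end{equation}
As $B_j$ is independent, we have $w_j(x)\neq 0$.

Let $\eps(x)=0$, and let $\eps(y)=1$ for $y\neq x$. Writing $y(i)$ for the $i$-th coordinate of $y$, define $F\colon S_1\times\dots\times S_k\to\F_p$ by
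\begin{equation}\label{eq-F}
F(y_1,\dots,y_k)=\Bigg(1-\bigg(\sum_{j=1}^k\eps(y_j)\bigg)^{p-1}\Bigg)\cdot\prod_{i=1}^n\Bigg(1-\bigg(\sum_{j=1}^k\big(y_j(i)-x(i)\big)\bigg)^{p-1}\Bigg).
\end{equation}
We evaluate the following sum in two ways:
\[W=\sum_{y_1\in S_1}\dots\sum_{y_k\in S_k}w_1(y_1)\cdots w_k(y_k)\cdot F(y_1,\dots,y_k).\]

\begin{lemma}\label{lem-nonzero}
We have $W\neq 0$.
\end{lemma}
\begin{proof}
Suppose that $F(y_1,\dots,y_k)\neq0$, and let $\ell$ be the number of indices $j$ with $y_j\neq x$. By Fermat's little theorem, $p$ divides $\ell$ and $\sum_j(y_j-x)=0$. As $\ell\leq 2p-1$, we have $\ell=0$ or $\ell=p$. If $\ell=p$, then the $p$ entries different from $x$ have sum $px=0$, and they are distinct because the sets $B_j$ are disjoint. This is excluded by the hypothesis on $A$. Hence only $(x,\dots,x)$ contributes to $W$, and $W=w_1(x)\cdots w_k(x)\neq 0$.
\end{proof}

\begin{lemma}\label{lem-zero}
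We have $W=0$.
\end{lemma}
\begin{proof}
Multiplying out (\ref{eq-F}), with $x$ treated as a constant, expresses $F$ as a linear combination of terms
\[\prod_{j=1}^k\eps(y_j)^{e_j}\,m_j(y_j)\qquad\text{with}\qquad\sum_{j=1}^k e_j\leq p-1\quad\text{and}\quad\sum_{j=1}^k\deg m_j\leq(p-1)n.\]
Here the $e_j$ are non-negative integers (with $0^0=1$), and the $m_j$ are monomials of degree at most $p-1$ in each variable. The contribution of such a term to $W$ is a multiple of
\[\prod_{j=1}^k\bigg(\sum_{y\in S_j}w_j(y)\,\eps(y)^{e_j}\,m_j(y)\bigg).\]
At most $p-1$ indices $j$ have $e_j>0$, and at most $p-1$ indices have $\deg m_j>(p-1)n/p$. Since $k=2p-1$, some $j$ has both $e_j=0$ and $m_j\in M$. The $j$-th factor then vanishes by (\ref{eq-weights}).
\end{proof}

The two lemmas contradict each other, so Proposition \ref{propo-main} is proved.

\section{Proof of Theorem \ref{thm-main}}\label{sect-thm}

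For every $0<t<1$, the definition of $M$ gives
\[|M|\cdot t^{(p-1)n/p}\leq\sum_{m\in M}t^{\deg m}\leq(1+t+\dots+t^{p-1})^n.\]
Hence $|M|\leq\gamma_p^n$, and Proposition \ref{propo-main} yields $|A|\leq(2p-1)\cdot\gamma_p^n$. Taking $t=1/2$ in the definition of $\gamma_p$ shows that $\gamma_p<4<p$. Therefore $\gamma_p<\sqrt{\gamma_p\cdot p}<2\sqrt{p}$, which gives (\ref{eq-sauermann}) with $C_p=2p-1$.\qed

\section{Concluding Remarks}\label{sect-remarks}

Two small changes to Section \ref{sect-propo} sharpen Corollary \ref{coro-egz} and recover the exact bound of Han and Zhang for prime moduli. First, the proof applies to sequences, if terms in different positions are regarded as distinct. Second, one can take $k=2p-2$ and replace the first factor of (\ref{eq-F}) by $(\ell-1)(\ell-2)\cdots(\ell-(p-2))$, where $\ell=\sum_j\eps(y_j)$. This factor has degree $p-2$, so Lemma \ref{lem-zero} still holds. It is non-zero exactly for $\ell\in\{0,p-1,p\}$. In the new case $\ell=p-1$, the entries different from $x$ together with $x$ itself are $p$ terms with sum zero, so Lemma \ref{lem-nonzero} holds as well. All monomials in $M$ have degree less than $n$, so $|M|\leq\binom{2n-1}{n}=\frac12\binom{2n}{n}$, and we obtain
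\[\s(\Fpn)\leq(2p-2)\cdot|M|+1\leq(p-1)\cdot\min\left\{2\gamma_p^n,\binom{2n}{n}\right\}+1.\]

For fixed $p$, the base $\gamma_p$ is smaller than the base $4$ stated in \cite{hanzhang}. However, it can also be extracted from the argument given there by working with the set $M$. In fact, after normalizing the weights, the equation $W=0$ is the constant coefficient of their group ring identity. What is new here is the direct proof of this equation.

Finally, Sauermann's method also gives a multi-colored analogue of (\ref{eq-sauermann}), which our argument does not address. In that setting there are examples of size $p^{n/2}$ for even $n$ \cite[Section 5]{sauermann}, so the base $\gamma_p$ is impossible for large $p$. We use the fact that there is only one set in Lemma \ref{lem-nonzero}, where the same hypothesis on $A$ is applied to every choice of $p$ among the $2p-1$ positions.

\end{document}
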